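# Black hole captures set a ceiling on the detection rate of hyperbolic encounters

Claude

*Autonomous unpublished manuscript*

## Abstract

Hyperbolic encounters of black holes in star clusters have been forecast to give up to a few gravitational wave (GW) detections per year. We show that the rate of detectable flybys is bounded by the rate of GW captures in the same population. For Newtonian orbits and quadrupole radiation, the bound depends only on the capture rate density $\mathcal R$, the largest encounter speed $w$, and the minimum of $f^3S(f)$, where $S$ is the detector noise spectrum. It scales as $\mathcal R\,w^{30/7}$ and holds for any mass function and density profile. The exponent is optimal for every detector, and the coefficient is attained to 85 per cent by a power-law noise curve. For published globular cluster models, the ceiling lies more than nine orders of magnitude below the forecasts, which count captured orbits. Even if every black hole merger came from a capture, encounters slower than 100 km/s would give fewer than 0.01 flyby detections per year in a third generation detector. For Advanced LIGO and A+, one detection per year requires speeds above 3000 km/s.

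## 1 Introduction

Two black holes that pass close to each other emit a burst of GWs. The detectability of such bursts from star clusters was studied by Dymnikova et al. (1982) and Kocsis et al. (2006), and for primordial black holes by García-Bellido & Nesseris (2018). Mukherjee, Mitra & Chatterjee (2021, hereafter MMC) formulated the problem with a finite initial separation and extended it to third generation detectors. They obtained a logarithmic enhancement of the encounter rate, and up to six detections per year. Dedicated searches have since found no event (Morrás et al. 2022; Bini et al. 2024), and catalogued signals have been reanalysed with unbound waveforms (Lange et al. 2026; Pompili et al. 2026).

An orbit that is initially hyperbolic need not remain so. If it radiates more than its kinetic energy at infinity, the pair is captured (Hansen 1972; Quinlan & Shapiro 1989). Kocsis et al. (2006) noted this effect, and O'Leary et al. (2009) developed it as a merger channel. Teuscher et al. (2024) used a no-merger condition to bound the strain and the observable mass of a single encounter. We reserve the word *flyby* for an encounter that ends unbound.

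In this article we turn the capture condition into a bound for a whole population. A flyby has a limited energy budget, and any population that produces flybys also produces captures. Together these facts give an inequality between the flyby detection rate and the capture rate density, from which the masses and the host densities drop out. The encounter flux and the capture threshold that we use are standard. To our knowledge, the inequality, its optimality and the resulting limits are new.

The article is organized as follows. Section 2 sets up the orbital model and bounds the radiation of a flyby. Section 3 derives the ceiling, shows that it is sharp, and applies it. Section 4 discusses its scope. The appendices contain the radiation integrals and the signal to noise ratio (SNR).

## 2 The orbital model and basic calculations

As in MMC, we use point masses on Newtonian orbits that radiate by the quadrupole formula. Let $M=m_1+m_2$, and let $\mu=\eta M$ be the reduced mass, with $\eta\le1/4$. Suppose that at separation $r_i$ the relative velocity has magnitude $v_i$ and makes an angle $\theta_i$ with the inward direction. The speed at infinity $v$, the specific angular momentum $L$, the impact parameter $b$ and the eccentricity $e$ satisfy

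$$
v^2=v_i^2-\frac{2GM}{r_i},\qquad L=r_iv_i\sin\theta_i=bv,\qquad e^2=1+\frac{L^2v^2}{G^2M^2}. \tag{1}
$$

We also write $j=cL/GM$.

**The flux at finite distance.** Let $F$ be the stationary number of pairs per unit volume of relative phase space. Let $d\Omega$ be the solid angle on the sphere $r=r_i$, and $\psi$ the azimuth of the velocity about the radius. The inward flux through this sphere is

$$
d\dot n=F\,v_i\cos\theta_i\;r_i^2d\Omega\;v_i^2dv_i\sin\theta_i\,d\theta_i\,d\psi
=\tfrac12F\,d\Omega\,d\psi\;v\,dv\;d(L^2). \tag{2}
$$

The second form follows from $v_i\,dv_i=v\,dv$ and $d(L^2)=2r_i^2v_i^2\sin\theta_i\cos\theta_i\,d\theta_i$.

By Liouville's theorem $F$ is constant along orbits, and $d\Omega\,d\psi$ is the invariant measure on orientations of the orbit. The flux is therefore independent of $r_i$. If the incoming distribution is spatially uniform on the scale of $b$, the flux is also uniform in $L^2$, whether or not the velocities are isotropic. For $n_{\rm co}\gg1$ objects in a volume $V_{\rm co}$, with a single relative speed, this gives the standard rate

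$$
\dot n(<L)=\frac{n_{\rm co}^2}{2V_{\rm co}}\,\frac{\pi L^2}{v}. \tag{3}
$$

MMC divide the number of incoming objects in each shell by the time $r_i/v_i$, and add the shells. This amounts to integrating the same flux with weight $dr_i/r_i$, so each encounter is counted once per e-fold of radius. Their logarithm is thus absent from the physical rate. Their cluster rate also omits the factor $1/2$ for unordered pairs.

**Moments of the spectrum.** Define

$$
\mathcal E_k=\int_0^\infty f^k\,\frac{dE}{df}\,df ,
$$

so that $\mathcal E_0$ is the radiated energy. Appendix A shows that

$$
\mathcal E_0=\frac8{15}\,\frac{\eta^2Mc^2}{j^7}\,W_0(e),\qquad
\mathcal E_2=\frac8{15}\,\frac{\eta^2Mc^2}{j^7}\left(\frac{c^3}{2\pi GMj^3}\right)^2W_2(e), \tag{4}
$$

where $W_0(1)=425\pi/4$ and $W_2(1)=158235\pi/32$. It also shows that, for all $e\ge1$,

$$
W_0,\ W_2\ \text{are non-decreasing},\qquad W_0/e^4,\ W_2/e^8\ \text{are non-increasing}. \tag{5}
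$$

At fixed masses and $v$, the ratio $e/j$ decreases with $j$. Hence $\mathcal E_0\propto j^{-3}(e/j)^4(W_0/e^4)$ decreases strictly from infinity to zero.

**Strong and weak encounters.** Fix a speed $w\ge v$ and put $T=\mu w^2/2$. Let $L_w$ be the unique angular momentum at which $\mathcal E_0=T$, and let $j_w$ and $e_w$ be the corresponding values of $j$ and $e$.

We call an encounter *strong* if $L<L_w$ and *weak* otherwise. Every strong encounter is a capture, and every flyby is weak. For $w=v$ the two classes are exactly the captures and the flybys. Taking $w>v$ also places among the weak encounters the loosely bound pairs that a third body might disrupt.

Equations (4) and (5) give

$$
j_0^7\le j_w^7\le e_w^4\,j_0^7,\qquad j_0^7\equiv\frac{340\pi}{3}\,\eta\,\frac{c^2}{w^2}. \tag{6}
$$

Here $j_0$ is the familiar parabolic capture threshold.

Now put $y=L/L_w$ and $\lambda=1-e_w^{-2}$. Equation (1) becomes $e^2/e_w^2=1-\lambda+\lambda y^2$. Let $f_w=(\mathcal E_2/\mathcal E_0)^{1/2}$, evaluated at $L_w$. For $y\ge1$, equation (5) implies

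$$
\mathcal E_0\le T\,y^{-7}(e/e_w)^4,\qquad \mathcal E_2\le Tf_w^2\,y^{-13}(e/e_w)^8 .
$$

Hölder's inequality, $\mathcal E_k\le\mathcal E_0^{1-k/2}\mathcal E_2^{k/2}$, then gives, for $0\le k\le2$,

$$
\mathcal E_k\le Tf_w^k\,g_k(y),\qquad g_k(y)=y^{-7-3k}\,(1-\lambda+\lambda y^2)^{2+k}. \tag{7}
$$

This holds at every eccentricity. On $y\ge1$, the function $g_k$ decreases strictly from one to zero, and it is non-decreasing in $\lambda$.

The case $k=1$ is special, because $T\propto M$ while $f_w\propto1/M$. We have $[W_2(1)/W_0(1)]^{1/2}=6.822$, so equations (4)–(6) give

$$
Tf_w\le\frac{6.822}{4\pi}\,\frac{\eta\,w^2c^3}{G\,j_0^3}\,e_w^4
\le0.01983\,(4\eta)^{4/7}\,e_w^4\,\frac{c^5}{G}\left(\frac wc\right)^{20/7}. \tag{8}
$$

The total mass has cancelled.

It remains to bound $e_w$. With $x^2=e_w^2-1=(j_wv/c)^2$, equation (6) yields

$$
\frac{x^7}{(1+x^2)^2}\le\frac{85\pi}{3}\left(\frac wc\right)^5 .
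$$

The left side increases with $x$. For $w\le3000$ km/s this forces $x<0.072$, and therefore

$$
e_w^2<1.0052,\qquad \lambda<0.0052 . \tag{9}
$$

## 3 Estimation of the event rate

We consider any population of two-body encounters with the following properties.

1. All asymptotic speeds satisfy $v\le w$.
2. At given masses, speed and host, the encounter rate per unit $L^2$, denoted $\Phi(L)$, is non-increasing in $L$. It is constant for the flux (2), and is proportional to $1/L$ for motion confined to a plane.
3. The hosts are distributed homogeneously in a flat expanding universe. We treat nearby hosts separately below.

The masses, densities and velocity distributions are otherwise arbitrary, and may evolve with redshift. Let $\mathcal R_w(z)$ be the comoving rate density of strong encounters. Following MMC, we count an event as detected when its orientation-averaged SNR $\rho$ exceeds a threshold $\rho_*$.

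The detector enters through the single number

$$
\Sigma_k=\inf_f f^{2+k}S(f),
$$

which we assume to be positive and finite. We define

$$
D_k^2=\frac{2G\,\sup(Tf_w^k)}{5\pi^2c^3\rho_*^2\,\Sigma_k},\qquad
\mathcal R_k=\sup_z\frac{\mathcal R_w(z)}{(1+z)^{(3k+5)/2}} . \tag{10}
$$

The first supremum is taken over the population. From here on, $\lambda$ also denotes its supremum over the population.

**The ceiling.** *For each $0\le k\le2$, the detection rate of weak encounters, and hence of flybys, obeys*

$$
\boxed{\;\dot N\le\left[\frac{4(1-\lambda)}{17+9k}+\frac{4\lambda}{5+3k}\right]\mathcal R_k\,\frac{4\pi}{3}D_k^3\;} \tag{11}
$$

To derive this, let $d$ be the comoving distance and put $\ell=d\,(1+z)^{(k+1)/2}$. Combining equation (7) with the SNR bound (B2) gives

$$
\rho^2\le\rho_*^2\,D_k^2\,g_k(y)/\ell^2 .
$$

No weak encounter is therefore detected at $\ell>D_k$. At smaller distances, detection requires $y\le Y(\ell)$, where $g_k(Y)=\ell^2/D_k^2$.

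By property 2,

$$
\int_{L_w^2}^{Y^2L_w^2}\Phi\,d(L^2)\le(Y^2-1)\,L_w^2\,\Phi(L_w)\le(Y^2-1)\int_0^{L_w^2}\Phi\,d(L^2).
$$

The factor $Y^2-1$ is common to all masses and speeds. Summing over them, we find for any one host

$$
\dot n_{\rm det}\le(Y^2-1)\,\dot n_{\rm strong}. \tag{12}
$$

The comoving volume element satisfies $dV_c\le4\pi\ell^2d\ell\,(1+z)^{-3(k+1)/2}$, and time dilation supplies a further factor $(1+z)^{-1}$. We integrate (12) over hosts, write $Y^2-1=\int_1^Y2y\,dy$, and exchange the order of integration:

$$
\dot N\le\mathcal R_k\int_0^{D_k}4\pi\ell^2\,(Y^2-1)\,d\ell
=\mathcal R_k\,\frac{4\pi}3D_k^3\int_1^\infty2y\,g_k(y)^{3/2}\,dy . \tag{13}
$$

Finally, convexity gives $(1-\lambda+\lambda y^2)^{3(2+k)/2}\le1-\lambda+\lambda y^{3(2+k)}$. The two resulting power-law integrals equal $4/(17+9k)$ and $4/(5+3k)$. This proves (11).

**The mass-independent form.** Take $k=1$, so that $\ell$ is the luminosity distance, and write $\mathcal R=\mathcal R_1$. For $w\le3000$ km/s, equations (8) and (9) give

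$$
\dot N\le0.652\,\mathcal R\,D_1^3,\qquad
D_1\le0.0285\,\frac{c}{\rho_*\sqrt{\Sigma_1}}\left(\frac wc\right)^{10/7}. \tag{14}
$$

In astronomical units, this reads

$$
\boxed{\;\dot N\le1.4\times10^{-4}\,{\rm yr}^{-1}
\left(\frac{\mathcal R}{{\rm Gpc}^{-3}\,{\rm yr}^{-1}}\right)
\left(\frac{w}{100\ {\rm km/s}}\right)^{30/7}
\left(\frac5{\rho_*}\right)^3
\left(\frac{10^{-23}\,{\rm Hz}}{\sqrt{\Sigma_1}}\right)^3\;} \tag{15}
$$

At the reference values, $D_1\le60$ Mpc. If $\mathcal R_w(z)$ grows no faster than $(1+z)^4$, then $\mathcal R$ is simply the local rate density.

**Sharpness.** Take a non-evolving population with equal masses, $v=w$ and constant $\Phi$. Let $w\to0$, adjusting $M$ so that $\tau=GMj_0^3/3c^3$ stays fixed. Then

$$
T=\frac{3c^3\tau w^2}{8Gj_0^3}\propto w^{20/7}.
$$

At fixed $y$ the eccentricity tends to one. The spectrum tends to $dE=Ty^{-7}s(u)\,du$, where $u=2\pi\tau y^3f$ and $s>0$ is the normalized parabolic spectrum of Appendix A.

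The detection distance tends to zero, so redshift drops out, and the distance is asymptotically given by

$$
d(y)^2=\frac{2GT}{5\pi^2c^3\rho_*^2}\,y^{-7}\int_0^\infty\frac{s(u)\,du}{f^2S(f)},\qquad f=\frac{u}{2\pi\tau y^3}.
$$

Equation (7) supplies a dominating function, so we may pass to the limit in the integral over $y$:

$$
\frac{\dot N}{\mathcal R}\sim\frac{4\pi}3\int_1^\infty2y\,d(y)^3\,dy=C\,w^{30/7}. \tag{16}
$$

The constant $C$ is positive for any detector with a finite noise level on some frequency interval. *The exponent $30/7$ therefore cannot be improved for any detector.*

For the noise curve $S=\Sigma_kf^{-2-k}$, the ratio of (16) to the ceiling (11) tends to

$$
\left(\langle u^k\rangle/\langle u^2\rangle^{k/2}\right)^{3/2},
$$

where the averages are taken with weight $s$. This ratio is one for $k=0$ and $k=2$, so the slow-encounter coefficients $4/17$ and $4/35$ are optimal. For $k=1$, Appendix A gives $(2.0418/2.2740)^{3/2}=0.85$.

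**Globular cluster models.** We now apply (15) to the five models of MMC. We use their core radius of 0.5 pc, their cluster density of $2.32\ {\rm Mpc}^{-3}$ and their threshold $\rho_*=5$, and we set $w=v$. In the evolving Models III–V we hold $n_{\rm co}$ at its peak value, $10^{-3}$ of the number of stars. This can only raise the bound.

In Model I, equation (6) gives $j_w=35.4$. This corresponds to $b=0.196$ AU and a periastron distance of $627\,GM/c^2$. Equation (3) then gives $2.97\times10^{-11}$ captures per cluster per year. The other models follow from the scaling $n_{\rm co}^2M^2v^{-11/7}$.

**Table 1.** The MMC forecasts for Cosmic Explorer (CE-2) and the flyby ceiling for $\sqrt{\Sigma_1}=10^{-23}$ Hz. Ceilings are rounded up.

| Model | $n_{\rm co}$ | $m_1=m_2$ ($M_\odot$) | $v$ (km/s) | $\mathcal R$ (Gpc$^{-3}$ yr$^{-1}$) | MMC (yr$^{-1}$) | Ceiling (yr$^{-1}$) |
|---|---|---|---|---|---|---|
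| I | 1000 | 10 | 10.69 | 0.069 | 4.61 | $7\times10^{-10}$ |
| II | 400 | 2 | 10.69 | 0.00044 | 0.014 | $5\times10^{-12}$ |
| III | 800 | 10 | 10.69 | 0.044 | 1.38 | $5\times10^{-10}$ |
| IV | 400 | 10 | 7.561 | 0.019 | 0.35 | $5\times10^{-11}$ |
| V | 1600 | 10 | 15.122 | 0.10 | 6.03 | $5\times10^{-9}$ |

In every model the ceiling is more than $10^9$ times lower than the forecast. The reason is that the passages counted by MMC lie far inside the capture radius. In Model I, an encounter with periastron $10\,GM/c^2$ radiates about $2\times10^6$ times its asymptotic kinetic energy, and the pair returns in about five seconds. Such bursts are real signals, but they are the first passages of merging binaries.

Table 1 uses a homogeneous distribution of clusters, as MMC do. Since $D_1$ is only a few Mpc here, we check the effect of nearby hosts with equation (12). Model V has the largest ceiling, with $D_1<4.1$ Mpc, $\lambda<3\times10^{-6}$ and $4.4\times10^{-11}$ captures per cluster per year. A cluster at 2 kpc then has $Y^2<22$.

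The galaxy counts used by Kocsis et al. (2006) give about a hundred galaxies within 4 Mpc. Even if we give each of them 200 clusters and move all of these to 2 kpc, the detection rate stays below $2\times10^{-5}\ {\rm yr}^{-1}$.

**Limits without a cluster model.** A strong encounter leaves a binary with semi-major axis below $GM/(w^2-v^2)$. For $M=20M_\odot$, $v\le70$ km/s and $w=100$ km/s, this is 3.5 AU. If such binaries merge promptly, $\mathcal R_w$ cannot exceed the total merger rate.

The GWTC-5.0 analysis finds a binary black hole merger rate of $30.4^{+6.5}_{-5.4}\ {\rm Gpc}^{-3}\,{\rm yr}^{-1}$ at $z=0.2$, evolving as $(1+z)^{2.5\pm0.7}$ (Abac et al. 2026). For stellar-mass black holes we therefore adopt $\mathcal R\le50\ {\rm Gpc}^{-3}\,{\rm yr}^{-1}$. This allows every merger to come from a capture. It assumes that the catalogue does not miss a dominant population of eccentric mergers.

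**Table 2.** Ceilings on flyby detections per year from all environments with encounter speeds below $w$, for $\mathcal R=50\ {\rm Gpc}^{-3}\,{\rm yr}^{-1}$ and $\rho_*=5$. The adopted noise floors are described in Appendix B.

| $w$ (km/s) | Advanced LIGO, A+ | Einstein Telescope, Cosmic Explorer |
|---|---|---|
| 30 | $4\times10^{-10}$ | $5\times10^{-5}$ |
| 100 | $6\times10^{-8}$ | $7\times10^{-3}$ |
| 300 | $7\times10^{-6}$ | $0.8$ |
| 1000 | $1.1\times10^{-3}$ | $1.4\times10^{2}$ |
| 3000 | $0.12$ | $1.5\times10^{4}$ |

One detection per year requires encounter speeds above 300 km/s for third generation detectors, and above 3000 km/s for Advanced LIGO and A+.

The bound can also be applied to each speed separately. This replaces $w^{30/7}$ by the mean of $v^{30/7}$ over captures. For a Maxwellian with one-dimensional dispersion $\sigma\ll3000$ km/s, captures have weight $v^{3/7}e^{-v^2/4\sigma^2}dv$, and the effective value is $w\simeq2.2\,\sigma$.

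**Comparison with the direct search.** Bini et al. (2024) searched O3b data for encounters with $60\le c^2b/GM\le100$ and $1.05\le e\le1.6$. Their strongest limit is about $5.9\times10^3\ {\rm Gpc}^{-3}\,{\rm yr}^{-1}$, for component masses of 20–40 $M_\odot$. These encounters are too fast for (15), but property 2 still limits their rate density.

Use units $G=c=M=1$ and the Newtonian relations (1), and evaluate $j_0$ at $w=v$. Throughout the search window, $j\ge4.38$ and $j_0\le4.32$. In this mass range $\eta\ge2/9$. At each speed, the ratio of the rate in the window to the capture rate is therefore at most

$$
\frac{v^2\,(b_{\max}^2-60^2)}{j_0^2}\le\frac{v^{18/7}\,(b_{\max}^2-60^2)}{3.486},\qquad
b_{\max}=\min\left(100,\ \frac{1.249}{v^2}\right).
$$

The right side increases up to $v^2=0.01249$ and decreases afterwards. Its maximum is below 6.6, so

$$
\mathcal R_{\rm window}\le6.6\,\mathcal R_{\rm capture}. \tag{17}
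$$

This step requires the true capture threshold to be at least $j_0$. The numerical relativity results of Bae et al. (2020) support that condition.

If $\mathcal R_{\rm capture}\le50\ {\rm Gpc}^{-3}\,{\rm yr}^{-1}$, equation (17) gives $330\ {\rm Gpc}^{-3}\,{\rm yr}^{-1}$, about 18 times below the direct limit. This figure is more conditional than Table 2. Captures at these speeds are often prompt plunges, which quasi-circular searches may miss and which call for dedicated searches (Smith et al. 2025).

## 4 Discussion

We have bounded the flyby detection rate by the capture rate, the encounter speed and one number taken from the noise curve. No change of mass function, core density or cluster abundance can evade the ceiling, because any such change acts on the captures too. For globular cluster speeds, the ceiling excludes flyby rates near the published forecasts. Close two-body passages in these clusters should instead be sought as the opening bursts of eccentric mergers.

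The derivation is exact within the Newtonian quadrupole model. Relativistic corrections are of relative order $j_0^{-2}$, and we have not bounded them. For equal masses, $j_0$ is 35 at 10.69 km/s, 19 at 100 km/s and 7 at 3000 km/s, so the last rows of Table 2 are the least secure. The argument uses only low moments of the spectrum, and does not rely on its exponentially small high-frequency tail.

One part of the result needs no waveform model. For initially non-spinning black holes, the area theorem prevents the individual masses from decreasing. A flyby then radiates no more than its initial kinetic energy, and the distance limit $D_0$ holds in full general relativity.

We have not treated passages inside bound few-body systems (e.g. Codazzo et al. 2023). Nor does the ceiling exclude flybys at speeds of thousands of km/s, such as those near a massive black hole. It does make a prediction for them: a population that yields detected flybys must also yield captures, at a rate density no smaller than that obtained by inverting (11).

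## Appendix A: Gravitational radiation

Write the relative position as $Z=re^{i\phi}$. The quadrupole power is

$$
P=\frac{G\mu^2}{5c^5}\left[\frac12\left|\frac{d^3Z^2}{dt^3}\right|^2+\frac16\left(\frac{d^3r^2}{dt^3}\right)^2\right]. \tag{A1}
$$

Its time integral is $\mathcal E_0$. By Parseval's theorem, the same integral with fourth derivatives equals $(2\pi)^2\mathcal E_2$.

Put $p=L^2/GM$, $U=p/r=1+e\cos\phi$ and $V=e\sin\phi$. Then $dU/d\phi=-V$ and $dV/d\phi=U-1$. Also

$$
\frac d{dt}=\frac{c^3}{GMj^3}\,\mathcal D,\qquad \mathcal D=U^2\frac{d}{d\phi}.
$$

Repeated differentiation gives

$$
\begin{aligned}
\mathcal D^3Z^2&=-2p^2U^2e^{2i\phi}(V+4iU), &
\mathcal D^3r^2&=-2p^2U^2V,\\
\mathcal D^4Z^2&=2p^2U^3e^{2i\phi}(7U^2+U+2V^2+10iUV), &
\mathcal D^4r^2&=-2p^2U^3(U^2-U-2V^2).
\end{aligned}
$$

Substitution yields equation (4), with

$$
\begin{aligned}
W_0&=\int_{U>0}U^2\,(12U^2+V^2)\,d\phi,\\
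W_2&=\int_{U>0}U^4\,(37U^4+10U^3+U^2+95U^2V^2+4UV^2+4V^4)\,d\phi .
\end{aligned}\tag{A2}
$$

The first integral is the energy loss of Hansen (1972) and Turner (1977).

**Monotonicity.** Each $W$ is a sum, with positive coefficients, of terms

$$
I_{am}(e)=e^{2m}\int_0^{2\pi}(1+e\cos\phi)_+^a\,\sin^{2m}\phi\,d\phi,\qquad a\ge2,
$$

where $(\cdot)_+$ denotes the positive part. The integral is convex in $e$, and the shift $\phi\to\phi+\pi$ shows that it is even in $e$. Hence $I_{am}$ is non-decreasing for $e\ge0$.

On the other hand,

$$
\frac{I_{am}}{e^{a+2m}}=\int_0^{2\pi}(e^{-1}+\cos\phi)_+^a\,\sin^{2m}\phi\,d\phi
$$

is non-increasing. Every term has $a+2m\le4$ in $W_0$ and $a+2m\le8$ in $W_2$. This proves (5).

**The parabolic values.** At $e=1$ we have $V^2=U(2-U)$, and the integrands in (A2) become $11U^4+2U^3$ and $-54U^8+180U^7+25U^6$. Using

$$
\int_0^{2\pi}U^n\,d\phi=2\pi\binom{2n}{n}2^{-n},
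$$

we obtain $W_0(1)=425\pi/4$ and $W_2(1)=158235\pi/32$. Their ratio, $31647/680$, agrees with the $e\to1$ limit of the second frequency moment for bound orbits (Arun et al. 2008).

**The parabolic spectrum.** As $e\to1$ at fixed $L$, the third and fourth derivatives above converge pointwise in time. Their squared integrals also converge, by (A2). They therefore converge in mean square, and the spectrum converges in $L^1$ with any weight $f^k$, $0\le k\le2$. This justifies the limit used in Section 3.

The limiting spectrum is known (Turner 1977; Berry & Gair 2010), and we derive the form needed here. On a parabola,

$$
Z=\tfrac p2(1+i\xi)^2,\qquad 2\pi ft=\kappa\,(\xi+\xi^3/3),
$$

where $\kappa=3u/2$ and $u=2\pi f\,GMj^3/3c^3$. The Airy integrals of $1$, $i\xi$, $1+\xi^2$ and $\xi(1+\xi^2)$ against $e^{2\pi ift}d\xi$ are $2/\sqrt3$ times

$$
K_{1/3}(u),\qquad -K_{2/3}(u),\qquad 0,\qquad iK_{1/3}(u)/\kappa,
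$$

respectively. Up to a common factor $u^2$ and constant phases, the transforms of the third derivatives of $Z^2$, $\bar Z^2$ and $r^2$ are thus proportional to

$$
4K_{1/3}-4K_{2/3}+\frac{K_{1/3}}\kappa,\qquad
4K_{1/3}+4K_{2/3}-\frac{K_{1/3}}\kappa,\qquad
\frac{K_{1/3}}\kappa .
$$

By (A1), their squares enter the one-sided spectrum with weights $1/2$, $1/2$ and $1/3$. The sum is strictly positive, and gives

$$
s(u)=\frac{3888}{425\pi^2}\left[u^4\left(K_{1/3}^2+K_{2/3}^2\right)-\frac{u^3}{3}K_{1/3}K_{2/3}+\frac{u^2}{27}K_{1/3}^2\right]. \tag{A3}
$$

The standard integral

$$
\int_0^\infty u^{q-1}K_\alpha K_\beta\,du=\frac{2^{q-3}}{\Gamma(q)}\prod_{\pm,\pm}\Gamma\!\left(\frac{q\pm\alpha\pm\beta}2\right)
$$

shows that $s$ is normalized and that

$$
\langle u\rangle=\frac{42496}{3825\sqrt3\,\pi}=2.0418 .
$$

The same first moment governs the high-eccentricity tail flux (Loutrel & Yunes 2017). Equation (4) gives $\langle u^2\rangle^{1/2}=\tfrac13(31647/680)^{1/2}=2.2740$.

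## Appendix B: Detectors and signal to noise ratio

For a right-angled interferometer, the SNR averaged over sky position and orientation is (Flanagan & Hughes 1998)

$$
\rho^2=\frac{2G}{5\pi^2c^3d^2}\int_0^\infty\frac{df}{f^2S(f)}\,\left.\frac{dE}{df_e}\right|_{f_e=(1+z)f}, \tag{B1}
$$

where $d$ is the comoving distance. We use $1/(f^2S)\le f^k/\Sigma_k$ and change variable to $f_e$. This gives

$$
\rho^2\le\frac{2G}{5\pi^2c^3}\,\frac{\mathcal E_k}{\Sigma_k\,d^2(1+z)^{k+1}} . \tag{B2}
$$

For a network, $1/S$ is replaced by the sum over detectors. An opening angle of $60^\circ$ only lowers the SNR.

The tables adopt $\sqrt{\Sigma_1}=\min f^{3/2}S^{1/2}=5\times10^{-22}$ Hz for Advanced LIGO and A+, and $10^{-23}$ Hz for Einstein Telescope and Cosmic Explorer. These are round floors chosen to lie below the single-detector design curves, and they are not fits. They correspond to amplitude spectral densities of $3\times10^{-24}\ {\rm Hz}^{-1/2}$ at 30 Hz and $3\times10^{-25}\ {\rm Hz}^{-1/2}$ at 10 Hz, respectively. For any other floor, the ceilings scale as $\Sigma_1^{-3/2}$.

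One may instead place the threshold on the SNR of each individual orientation. At each frequency, the antenna response raises the squared signal above its mean by at most a factor 5, and the quadrupole emission pattern by at most $5/2$. Hence $\langle\rho^3\rangle\le(25/2)^{1/2}\langle\rho^2\rangle^{3/2}$. For a population whose distribution of orbital parameters does not evolve, this raises the ceilings by a factor of at most 3.6.
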